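\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Elementary asymptotics of the $1$-instanton of Painlev\'e I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $1$-instanton of Painlev\'e I is the case $\gamma=12$ of a formal solution
of $v''=\gamma uv$, where $u$ is the power series solution of Painlev\'e I.
Garoufalidis, Its, Kapaev and Mari\~no found the asymptotics of the
coefficients of $v$ for every $\gamma>3$, starting from the Riemann--Hilbert
analysis of the tritronqu\'ee solutions. We give a short proof of their theorem
that uses only formal series and basic properties of the Gamma function. It has
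two steps: (a) a telescoping sum along a linear recursion computes the Stokes
constant of Painlev\'e I, and (b) a scalar contraction turns this into the
asymptotics of the coefficients of $v$. We also prove the expansion to all
orders in $1/n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Painlev\'e I and the $0$-instanton sequence}

The first Painlev\'e equation
\begin{equation}\label{PI}
u''=6(u^2-z)
\end{equation}
has a formal solution $u=\sum_{g\ge0}a_gz^{(1-5g)/2}$, called the
\emph{$0$-instanton}, with coefficients
\begin{equation}\label{arec}
a_g=\frac{25(g-1)^2-1}{48}\,a_{g-1}-\frac12\sum_{m=1}^{g-1}a_ma_{g-m},
\qquad a_0=1 .
\end{equation}
Throughout the paper we write
\begin{equation}\label{const}
A=\frac{8\sqrt3}{5},\qquad
K=\frac{3^{1/4}A^{1/2}}{2\pi^{3/2}}=\frac{\sqrt{6/5}}{\pi^{3/2}},\qquad
w_n=A^{-n}\bigl|\Gamma(n-\tfrac12)\bigr| .
\end{equation}
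The growth of $a_g$ was determined by Kapaev \cite{Ka}:
\begin{equation}\label{aas}
a_g=-Kw_{2g}\bigl(1+O(g^{-1})\bigr).
\end{equation}
The hard part of \eqref{aas} is the value of $K$. It is equivalent to the value
of the Stokes constant $S_1=-i\,3^{1/4}/(2\sqrt\pi)$, since
$K=-A^{1/2}S_1/(\pi i)$. We do not assume \eqref{aas}; it is proved in
Section~\ref{sec.0}.

\subsection{The asymptotics of the $1$-instanton sequence}

Let $\gamma>0$, $B=\frac45\sqrt\gamma$ and $x=z^{5/4}$. The linear equation
\begin{equation}\label{veq}
v''=\gamma uv
\end{equation}
has the formal solution $v=z^{-1/8}e^{-Bx}\sum_{n\ge0}b_nx^{-n}$, where
\begin{equation}\label{brec}
2Bn\,b_n+\bigl(n-\tfrac1{10}\bigr)\bigl(n-\tfrac9{10}\bigr)b_{n-1}
=B^2\sum_{m=1}^{\lfloor (n+1)/2\rfloor}a_mb_{n+1-2m},\qquad b_0=1 .
\end{equation}
These are the numbers $b_n^-(\gamma)$ of \cite[Sec.~3.1]{GIKM}. For
$\gamma=12$, Equation \eqref{veq} is the linearization of \eqref{PI}, we have
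$B=A$, and $b_n$ is the \emph{$1$-instanton} sequence $u_{n,1}$. Our goal is
the main theorem of Garoufalidis, Its, Kapaev and Mari\~no
\cite[Thm.~1.1]{GIKM}.

\begin{theorem}\label{thm.main}
Fix $\gamma>3$. As $n\to\infty$,
\begin{equation}\label{bas}
b_n=\frac{4\cdot3^{1/4}}{25\pi^{3/2}}\,
\frac{A(1+(-1)^n)-2B(1-(-1)^n)}{4B^2-A^2}\,
\gamma A^{-n-\frac12}\,\Gamma(n-\tfrac12)\bigl(1+O(n^{-1})\bigr).
\end{equation}
\end{theorem}

\subsection{The expansion to all orders}

For $\gamma=12$, the paper \cite{GIKM} also gives all the corrections to
\eqref{bas}. To state them for general $\gamma$, let $\sigma=\pm1$. Replacing
$B$ by $-B$ in \eqref{brec} multiplies $b_n$ by $(-1)^n$. Hence
\[
\psi_\sigma=z^{-1/8}e^{-\sigma Ax}\sum_{l\ge0}\sigma^lu_{l,1}x^{-l}
\]
solves $\psi''=12u\psi$, and up to a scalar it is the only solution of this
shape. For $\gamma>3$ there is a unique formal solution of
\begin{equation}\label{Phi}
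\Phi_\sigma''=\gamma\,(u\Phi_\sigma+\psi_\sigma v),\qquad
\Phi_\sigma=z^{-3/4}e^{-(B+\sigma A)x}\sum_{l\ge0}d_l^\sigma x^{-l},
\end{equation}
because comparing coefficients expresses $((B+\sigma A)^2-B^2)\,d_l^\sigma$
through earlier terms, and $2B>A$.

\begin{theorem}\label{thm.all}
Fix $\gamma>3$. For every $N\ge1$,
\begin{equation}\label{ball}
b_n=-\frac K2\sum_{l=0}^{N-1}\bigl(d_l^++(-1)^{n+l}d_l^-\bigr)w_{n-l}
+O(w_{n-N}).
\end{equation}
\end{theorem}

\begin{remark}
For $\gamma=12$ we have $v=\psi_+$, and \eqref{Phi} identifies $\Phi_+$ and
$\Phi_-$ with the series $2u_2$ and $u_{1|1}$ of \cite{GIKM}. In the notation
used there, $d_l^+=2u_{l,2}$ and $d_l^-=\mu_{l,2}$. Since
$w_{n-l}=w_nA^l/\prod_{m=1}^l(n-\frac12-m)$, Equation \eqref{ball} gives the
expansions of $u_{2n,1}$ and $u_{2n+1,1}$ in \cite[Sec.~1.3]{GIKM}. The
formulas of that paper for the higher instantons are predictions, and we do not
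consider them.
\end{remark}

\subsection{Earlier work and the plan of the proof}

The proof in \cite{GIKM} takes from \cite{Ka} the five tritronqu\'ee solutions
of \eqref{PI} and their exponentially small differences, which come from a
Riemann--Hilbert problem. It solves \eqref{veq} with each of these potentials,
estimates the differences of the solutions, and applies a Cauchy integral to a
function glued from twenty sectors. Other analytic derivations of $S_1$ use
exact WKB analysis \cite{Tak}, or follow a tritronqu\'ee solution through its
sector of poles \cite{CCH}. Direct study of the recursion \eqref{arec}, as in
\cite{JK,BOGRW}, gives the shape of \eqref{aas} but not a closed form for $K$.
According to \cite[Sec.~5.1]{GIKM}, the leading behavior of $u_{n,1}$ is also
stated in \cite[Prop.~16]{JK}.

Our argument has three parts, of which the first two prove
Theorem~\ref{thm.main}.
\begin{itemize}
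\item[(a)] Section~\ref{sec.0} proves \eqref{aas}, including the value of $K$.
\item[(b)] Section~\ref{sec.1} treats \eqref{brec} as a contraction with ratio
$\sqrt{3/\gamma}$.
\item[(c)] Section~\ref{sec.all} iterates this argument and proves
Theorem~\ref{thm.all}.
\end{itemize}

The work closest to (a) is that of Guo, Yang and Zagier \cite{GYZ}. Building on
Aggarwal \cite{Agg}, they show that the suitably normalized primitive
$\psi$-class intersection numbers tend to $1/\pi$ uniformly in large genus, and
they deduce the value of $K$. The idea of comparing $a_g$ with an explicit
number through nearly equal normalized quantities is therefore already in
\cite{GYZ}. So is a Vandermonde-type bound for product terms, and our number
$c_{g,3g}$ below is their $C(0,3g-1)$. Their proof rests on the
Witten--Kontsevich theorem, the nonlinear Virasoro recursion with arbitrarily
many indices, estimates of two-point numbers, and separate lower and upper
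bounds. The simplification here is that one \emph{linear} recursion with two
indices suffices, and that it telescopes. We obtain it from two classical
objects, the Gelfand--Dikii resolvent \cite{GD} and the Lax pair of Painlev\'e I
\cite{FIKN}, and we verify the identities that we need. The large order
behavior of this resolvent has been studied with trans-series in \cite{JR}.
Part (c) uses the calculus of factorially divergent series of Bender \cite{Be}
and Borinsky \cite{Bo}, an elementary form of the alien derivatives that appear
in \cite[Sec.~4]{GIKM}.

\section{Asymptotics of the $0$-instanton via the resolvent}\label{sec.0}

In this section we prove \eqref{aas}. After two preliminary estimates, we
construct for each $g$ a row of numbers $r_{g,2},\dots,r_{g,3g}$ with the
following properties.
\begin{itemize}
\item[(a)] The first entry is $-3a_g$.
\item[(b)] The last entry is an explicit product.
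\item[(c)] After division by explicit weights, adjacent entries differ by
$O(g^{-2})$.
\end{itemize}

\subsection{Two elementary estimates}

Fix a real number $c$ and an integer $J\ge1$ with $J+c>0$. Then
\begin{equation}\label{conv}
\sum_{j=J}^{n-J}\Gamma(j+c)\Gamma(n-j+c)=O\bigl(\Gamma(n-J+c)\bigr).
\end{equation}
Indeed, the summand is log-convex in $j$ and symmetric under $j\mapsto n-j$. So
every term other than the first and the last is at most
$\Gamma(J+1+c)\Gamma(n-J-1+c)$, and there are fewer than $n$ terms.

The second estimate is a standard upper bound; compare \cite{BOGRW} and
\cite[Sec.~3]{LX}.

\begin{lemma}\label{lem.bound}
We have $a_g=O(w_{2g})$.
\end{lemma}

\begin{proof}
For $g\ge1$ write $a_g=-(25/48)^g(g-1)!^2\,\xi_g$. Then $\xi_1=1/25$, and for
$g\ge2$ Equation \eqref{arec} reads
\[
\xi_g=\Bigl(1-\frac1{25(g-1)^2}\Bigr)\xi_{g-1}
+\frac1{2(g-1)^2}\sum_{m=1}^{g-1}\binom{g-2}{m-1}^{-2}\xi_m\xi_{g-m}.
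\]
We have $\sum_{j=0}^N\binom Nj^{-2}\le3$, since $\binom Nj\ge N$ for $0<j<N$.
If $0<\xi_m\le\frac1{10}$ for all $m<g$, adding up the increments gives
$0<\xi_g\le\frac1{25}+\frac3{200}\sum_{j\ge1}j^{-2}<\frac1{10}$. Thus $\xi_g$
is bounded. Finally, $25/48=4/A^2$, and $4^g(g-1)!^2=O(\Gamma(2g-\frac12))$ by
Stirling's formula.
\end{proof}

\subsection{The formal resolvent}

Introduce a parameter $\lambda$, and put $s=z^{1/2}$ and $y=\lambda+2s$. Give
$s$ and $y$ degree one. We work with formal sums of homogeneous elements of
$\mathbb Q[s^{\pm1},y^{\pm1/2}]$ whose degrees tend to $-\infty$. A prime
denotes $\partial_z$ at fixed $\lambda$. In the variables $s,y$,
\[
\partial_\lambda=\partial_y,\qquad
\partial_z=\frac1{2s}\,(\partial_s+2\partial_y).
\]
These derivations commute, and they lower the degree by $1$ and $2$
respectively. Let
\[
\tilde u=u-s=\sum_{m\ge1}a_ms^{1-5m},\qquad
Q=\lambda+2u=y+2\tilde u,\qquad p=\lambda-u=y-3s-\tilde u,
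\]
and let $L=\partial_z^3-4Q\partial_z-2Q'$.

\begin{lemma}\label{lem.R}
There is a series $R=\sum_{g\ge0}R_g$, where
\begin{equation}\label{Rshape}
R_g=\sum_{k=0}^{3g}r_{g,k}\,s^{k-5g}y^{-k-1/2},\qquad
r_{0,0}=1,\qquad r_{g,0}=0\quad(g\ge1),
\end{equation}
that satisfies $LR=0$ and
\begin{equation}\label{lax}
3\,\partial_\lambda R+pR'-p'R=0 .
\end{equation}
\end{lemma}

\begin{proof}
We solve the Gelfand--Dikii equation $QR^2=1+\frac12RR''-\frac14(R')^2$,
starting with $R_0=y^{-1/2}$. For $g\ge1$, its part of degree $-5g$ is
\[
2y^{1/2}R_g=\sum_{i+j=g-1}\bigl(\tfrac12R_iR_j''-\tfrac14R_i'R_j'\bigr)
-y\sum_{\substack{i+j=g\\ i,j\ge1}}R_iR_j
-2\sum_{\substack{m+i+j=g\\ m\ge1}}a_ms^{1-5m}R_iR_j .
\]
By induction, the right side is a combination of the monomials $s^{k-5g}y^{-k}$
with $1\le k\le3g$. This defines $R_g$ and gives \eqref{Rshape}.
Differentiating the Gelfand--Dikii equation in $z$ and dividing by $R$ gives
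$LR=0$. Differentiating this in $\lambda$ gives $L(\partial_\lambda R)=4R'$.

The Painlev\'e equation enters through the identity $Lp=-u'''+12uu'=6$. Put
$W=pR'-p'R$ and $Z=p'R''-p''R'$. Eliminating $R'''$ and $p'''$ by means of
$LR=0$ and $Lp=6$, we find
\[
W''=Z+4QW-6R,\qquad Z'=-2Q'W-6R'.
\]
Hence $LW=-12R'$, so the left side $T$ of \eqref{lax} satisfies $LT=0$.

Suppose that $T\ne0$, and let $T_*$ be its homogeneous part of highest degree.
The operator $L$ is $-4y\partial_z-2y'$, which lowers the degree by $1$, plus
terms that lower it by at least $6$. Therefore $(y^{1/2}T_*)'=0$. Now
$y^{1/2}T_*$ is a Laurent polynomial in $s$ and $y$, homogeneous of degree
$-5g-1$ for some $g\ge0$. As it does not depend on $z$, it is a nonzero
multiple of $\lambda^{-5g-1}=(y-2s)^{-5g-1}$. This is not a Laurent polynomial
in $s$ and $y$, a contradiction.
\end{proof}

\subsection{A linear recursion and its two ends}

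Multiplied by $2s$, Equation \eqref{lax} becomes
\[
(y-3s)\,\partial_sR+2y\,\partial_yR+R
=\tilde u\,(\partial_sR+2\partial_yR)-R\,\partial_s\tilde u .
\]
Put $r_{g,k}=0$ unless $0\le k\le3g$. For $g\ge1$, the coefficient of
$s^{k-5g}y^{-k-1/2}$ gives
\begin{equation}\label{rrec}
5(3g-k)\,r_{g,k}-(5g-k-1)\,r_{g,k+1}
=\sum_{m=1}^ga_m\bigl[(10m-5g+k-1)\,r_{g-m,k}-(2k-1)\,r_{g-m,k-1}\bigr].
\end{equation}

For $k=0$ this says that $r_{g,1}=-a_g$. For $k=1$ the right side is then
$-a_g-\sum_{m=1}^{g-1}(10m-5g)a_ma_{g-m}$, and the sum vanishes by the symmetry
$m\mapsto g-m$. Thus $(5g-2)r_{g,2}=-(15g-6)a_g$, that is,
\begin{equation}\label{left}
r_{g,2}=-3a_g .
\end{equation}

For the other end of the row, take the coefficient of $s^{-2g-1}y^{-3g-1/2}$ in
$LR=0$. The terms of this degree that contain $\tilde u$ have order at most
$3g-\frac32$ in $1/y$, so only $R_{g-1}'''-4yR_g'-2y'R_g$ contributes. We get
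\[
12g\,r_{g,3g}=(3g-\tfrac12)(3g-\tfrac32)(3g-\tfrac52)\,r_{g-1,3g-3}.
\]
With the notation $(c)_g=\Gamma(g+c)/\Gamma(c)$, it follows that
\begin{equation}\label{right}
r_{g,3g}=\Bigl(\frac94\Bigr)^g\,
\frac{(\frac16)_g(\frac12)_g(\frac56)_g}{g!}.
\end{equation}

\begin{remark}
As a check, start from $a_1=-\frac1{48}$ and $a_2=-\frac{49}{4608}$. Equation
\eqref{rrec} gives the values $\frac1{48},\frac1{16},\frac5{32}$ for
$r_{1,1},r_{1,2},r_{1,3}$, and the values
$\frac{49}{4608},\frac{49}{1536},\frac{35}{384},\frac{175}{768},
\frac{231}{512},\frac{1155}{2048}$ for $r_{2,1},\dots,r_{2,6}$. Both rows end
with the number in \eqref{right}.
\end{remark}

\subsection{Comparing the two ends}

For $g\ge1$ and $k\ge0$ define the weights
\[
h_{g,k}=\Bigl(\frac9{16}\Bigr)^g\,\Gamma(2g)\;[t^{3g-k}]\,(1-t/5)^{-2g}.
\]
They vanish for $k>3g$, and otherwise
$h_{g,k}=(\frac9{16})^g\,5^{k-3g}(5g-k-1)!/(3g-k)!$. We need three properties.
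First, they solve the homogeneous form of \eqref{rrec}:
\begin{equation}\label{hom}
5(3g-k)\,h_{g,k}=(5g-k-1)\,h_{g,k+1}.
\end{equation}
Second, $(1-t/5)^{-2g}$ is the product of $(1-t/5)^{-2m}$ and
$(1-t/5)^{-2(g-m)}$, which have positive coefficients when $0<m<g$. Hence
\begin{equation}\label{vdm}
h_{m,i}\,h_{g-m,j}\le\frac{\Gamma(2m)\Gamma(2g-2m)}{\Gamma(2g)}\,h_{g,i+j}.
\end{equation}
Third, we have $h_{g,0}=\frac25(\frac9{2000})^g\,\Gamma(2g)\binom{5g}{2g}$. Up
to factors $1+O(g^{-1})$, Stirling's formula evaluates $\binom{5g}{2g}$ as
$(\frac{3125}{108})^g\sqrt{5/(12\pi g)}$ and $\Gamma(2g)$ as
$\sqrt{2g}\,\Gamma(2g-\frac12)$. Since
$\frac9{2000}\cdot\frac{3125}{108}=A^{-2}$, this and \eqref{hom} give
\begin{equation}\label{stir}
h_{g,k}=3^{k-1}\pi K\,w_{2g}\bigl(1+O(g^{-1})\bigr),\qquad k=0,1,2 .
\end{equation}

\begin{proof}[Proof of \eqref{aas}]
Put $c_{g,k}=r_{g,k}/h_{g,k}$ for $0\le k\le3g$. By \eqref{right} and the
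identities $\Gamma(2g)=4^gg!\,(\frac12)_g/(2g)$ and
$\Gamma(\frac16)\Gamma(\frac56)=2\pi$,
\begin{equation}\label{ctop}
c_{g,3g}=\frac{2g\,(\frac16)_g(\frac56)_g}{g!^2}=\frac1\pi+O(g^{-1}).
\end{equation}
By Lemma~\ref{lem.bound} and \eqref{stir}, there is a constant $C_1$ such that
$|a_m|\le C_1h_{m,1}$ and $|a_m|\le C_1h_{m,2}$ for all $m\ge1$. Let $M_g$ be
the maximum of $|c_{l,k}|$ over $1\le l\le g$ and $0\le k\le3l$.

Let $g\ge2$ and $2\le k<3g$. The term $m=g$ in \eqref{rrec} is then zero. For
$m<g$, the $m$th term is bounded in absolute value by
\[
C_1M_{g-1}\bigl(8g\,h_{m,1}h_{g-m,k}+6g\,h_{m,2}h_{g-m,k-1}\bigr).
\]
Divide \eqref{rrec} by the common value of the two sides of \eqref{hom}, which
is at least $2g\,h_{g,k+1}$. Using \eqref{vdm}, and then \eqref{conv} with
$c=0$ and $J=2$, we obtain
\[
|c_{g,k}-c_{g,k+1}|\le
7C_1M_{g-1}\sum_{m=1}^{g-1}\frac{\Gamma(2m)\Gamma(2g-2m)}{\Gamma(2g)}
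\le\frac{C_2M_{g-1}}{g^2},
\]
with $C_2$ independent of $g$ and $k$. Summing over $k$ gives
\begin{equation}\label{tele}
|c_{g,k}-c_{g,3g}|\le\frac{3C_2M_{g-1}}g,\qquad 2\le k\le3g .
\end{equation}
The remaining entries satisfy $c_{g,0}=0$ and $|c_{g,1}|\le C_1$. Choose
$C_3\ge C_1$ that bounds all $|c_{g,3g}|$. For large $g$, \eqref{tele} gives
\[
M_g\le\max\bigl(M_{g-1},\,C_3+\tfrac12M_{g-1}\bigr)\le\max(M_{g-1},2C_3),
\]
so $M_g$ is bounded. Now \eqref{ctop} and \eqref{tele} show that
$c_{g,2}=1/\pi+O(g^{-1})$. By \eqref{left} and \eqref{stir},
\[
a_g=-\tfrac13\,c_{g,2}\,h_{g,2}=-Kw_{2g}\bigl(1+O(g^{-1})\bigr). \qedhere
\]
\end{proof}

\section{Asymptotics of the $1$-instanton via a contraction}\label{sec.1}

Put $q=A/(2B)=\sqrt{3/\gamma}$. The hypothesis $\gamma>3$ says that $q<1$.
Consequently, for any sequence $\delta_n$ and any fixed $N$,
\begin{equation}\label{contr}
\delta_n+q\delta_{n-1}=O(n^{-N})\quad\Longrightarrow\quad\delta_n=O(n^{-N}).
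\end{equation}
To see this, iterate and split the sum $\sum_{j=1}^nq^{n-j}j^{-N}$ at $j=n/2$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\alpha_n=a_{n/2}$ for even $n$ and $\alpha_n=0$ for odd $n$, and let
$\chi_n=\frac12(1+(-1)^n)$. By \eqref{aas},
$\alpha_n/w_n=-K\chi_n+O(n^{-1})$. Put $\beta_n=b_n/w_n$ and
$X_n=\max_{j\le n}|\beta_j|$. Since $w_{n+1}/w_n=(n-\frac12)/A$ for $n\ge1$,
dividing \eqref{brec} by $2Bn\,w_n$ gives, for $n\ge2$,
\begin{equation}\label{beta}
\beta_n+q\beta_{n-1}
=q\Bigl(1-\frac{(n-\frac1{10})(n-\frac9{10})}{n(n-\frac32)}\Bigr)\beta_{n-1}
+\frac B{2n\,w_n}\sum_{j=0}^{n-1}\alpha_{n+1-j}\,b_j .
\end{equation}
The first term on the right is $O(X_{n-1}/n)$. The terms with $j\ge1$ also
contribute $O(X_{n-1}/n)$, because $\sum_{j=1}^{n}w_jw_{n+1-j}=O(w_n)$ by
\eqref{conv}. The term $j=0$ contributes
$-\frac{BK}{2A}\chi_{n+1}+O(n^{-1})$. Thus
\begin{equation}\label{beta2}
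\beta_n+q\beta_{n-1}=-\frac K{4q}\,\chi_{n+1}+O\Bigl(\frac{1+X_{n-1}}n\Bigr).
\end{equation}
Fix $q_1\in(q,1)$. There is a constant $C$ such that
$|\beta_n|\le q_1X_{n-1}+C$ for large $n$. Then
$X_n\le\max(X_{n-1},C/(1-q_1))$, so $X_n$ is bounded and the error in
\eqref{beta2} is $O(n^{-1})$.

Without its error term, \eqref{beta2} has the $2$-periodic solution
\[
\beta_n^*=\frac{K\,(\chi_n-\chi_{n+1}/q)}{4(1-q^2)}
=\frac{KB^2}{2A}\cdot\frac{A(1+(-1)^n)-2B(1-(-1)^n)}{4B^2-A^2}.
\]
By \eqref{contr}, $\beta_n=\beta_n^*+O(n^{-1})$. Both values of $\beta_n^*$ are
nonzero, and
\[
\frac{KB^2}{2A}=\frac{4\cdot3^{1/4}}{25\pi^{3/2}}\,\gamma A^{-1/2}.
\]
This proves \eqref{bas}.
\end{proof}

\section{Asymptotics to all orders}\label{sec.all}

We first show that $a_g$ and $b_n$ have complete expansions, and then identify
the coefficients. Both steps use the following consequence of \eqref{conv}: if
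$f_n$ and $\tilde f_n$ are $O(w_n)$, then for every fixed $J\ge1$,
\begin{equation}\label{ends}
\sum_{j=0}^nf_j\tilde f_{n-j}
=\sum_{j=0}^{J-1}\bigl(f_j\tilde f_{n-j}+\tilde f_jf_{n-j}\bigr)+O(w_{n-J}).
\end{equation}
Note also that for fixed $l$ and large $n$, the ratio $w_{n-l}/w_n$ is a
rational function of $n$ asymptotic to $(A/n)^l$.

\subsection{Existence of the expansions}

Let $\mathcal E_N$ be the space of sequences of the form
$P(1/n)+(-1)^n\tilde P(1/n)+O(n^{-N})$, where $P$ and $\tilde P$ are
polynomials.

\begin{lemma}\label{lem.exist}
The sequences $\alpha_n/w_n$ and $\beta_n$ belong to $\mathcal E_N$ for every
$N\ge1$.
\end{lemma}

\begin{proof}
The case $N=1$ has been proved. Suppose that $\rho_g=a_g/w_{2g}$ is a
polynomial in $1/g$ up to $O(g^{-N})$. By \eqref{arec} and \eqref{ends},
\[
\rho_g-\rho_{g-1}=\frac{9/100}{(2g-2)^2-\frac14}\,\rho_{g-1}
-\sum_{m=1}^Na_m\frac{w_{2g-2m}}{w_{2g}}\,\rho_{g-m}+O(g^{-2N-2}).
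\]
Up to $O(g^{-N-2})$, the right side is a polynomial in $1/g$ with no constant
or linear term. Sum from $g+1$ to infinity, using $\rho_g\to-K$ and the
Euler--Maclaurin formula. It follows that $\rho_g$ is a polynomial in $1/g$ up
to $O(g^{-N-1})$. By induction, the claim holds for $\alpha_n/w_n$.

Next suppose that $(\beta_n)\in\mathcal E_N$. By \eqref{ends}, the last term of
\eqref{beta} equals
\[
\frac B2\sum_{j=0}^Nb_j\,\frac{\alpha_{n+1-j}}{n\,w_n}
+\frac B2\sum_{j=2}^N\alpha_j\,\frac{w_{n+1-j}}{n\,w_n}\,\beta_{n+1-j}
+O(n^{-N-1}).
\]
The first sum lies in $\mathcal E_{N+1}$ by the previous paragraph. In the
second sum, and in the first term on the right of \eqref{beta}, each $\beta$ is
multiplied by a rational function of $n$ that is $O(n^{-1})$. So the right side
of \eqref{beta} lies in $\mathcal E_{N+1}$. The operator
$(\delta_n)\mapsto(\delta_n+q\delta_{n-1})$ acts triangularly on the sequences
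$(\pm1)^nn^{-l}$, with diagonal entries $1\pm q\ne0$. Hence it maps some
sequence $P(1/n)+(-1)^n\tilde P(1/n)$ to that right side, up to $O(n^{-N-1})$.
By \eqref{contr}, this sequence differs from $\beta_n$ by $O(n^{-N-1})$.
\end{proof}

\subsection{Identifying the coefficients}

Let $\mathcal F$ be the space of formal series $f=\sum_{n\ge0}f_nx^{-n}$ for
which there are constants $f_l^\sigma$ such that
\[
f_n=\sum_{\sigma=\pm1}\sum_{l=0}^{N-1}f_l^\sigma\,\sigma^{n-l}w_{n-l}
+O(w_{n-N})\qquad\text{for every }N .
\]
These constants are unique, and we define
\[
\Delta_\sigma f=e^{-\sigma Ax}\sum_{l\ge0}f_l^\sigma x^{-l-1/2}.
\]
By \eqref{ends}, $\mathcal F$ is a ring and $\Delta_\sigma$ satisfies the
Leibniz rule. It annihilates polynomials in $1/x$. The $n$th coefficient of
$df/dx$ is $-(n-1)f_{n-1}$, and for large $n$,
\[
(n-1)\,w_{n-1-l}=A\,w_{n-l}+(l+\tfrac12)\,w_{n-1-l}.
\]
Therefore $d/dx$ preserves $\mathcal F$ and commutes with $\Delta_\sigma$.

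\begin{proof}[Proof of Theorem~\ref{thm.all}]
Write $u=z^{1/2}U$ and $v=z^{-1/8}e^{-Bx}V$, so that $U=\sum\alpha_nx^{-n}$ and
$V=\sum b_nx^{-n}$. Both series lie in $\mathcal F$ by Lemma~\ref{lem.exist}.
Equations \eqref{PI} and \eqref{veq} become
\[
U_{xx}+\frac{U_x}x-\frac{4U}{25x^2}=\frac{A^2}2(U^2-1),\qquad
V_{xx}-2BV_x+\frac{9V}{100x^2}=B^2(U-1)V .
\]
Applying $\Delta_\sigma$ shows that $(\Delta_\sigma U,\Delta_\sigma V)$ solves
the linearization of this system. In the variable $z$, this means that
$\dot u=z^{1/2}\Delta_\sigma U$ and $\dot v=z^{-1/8}e^{-Bx}\Delta_\sigma V$
satisfy
\[
\dot u''=12u\dot u,\qquad \dot v''=\gamma\,(u\dot v+\dot uv).
\]
By \eqref{aas}, the leading coefficient of $\Delta_\sigma U$ is $-K/2$ for both
signs, so $\dot u=-\frac K2\psi_\sigma$. The uniqueness in \eqref{Phi} then
gives $\dot v=-\frac K2\Phi_\sigma$. Thus the constants in the expansion of
$b_n$ are $-\frac K2d_l^\sigma$, which is \eqref{ball}.
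\end{proof}

\end{document}
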